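\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Pj}{\mathbf{Pr}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\KGL}{\mathrm{KGL}}
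\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\whK}{\widehat{K}}
\newcommand{\whH}{\widehat{H}}
\newcommand{\whCH}{\widehat{CH}{}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\hch}{\widehat{\ch}}
\newcommand{\hTd}{\widehat{\Td}}
\newcommand{\chM}{\ch_{\mM}}

\title{The Riemann-Roch theorem for higher arithmetic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the arithmetic Grothendieck-Riemann-Roch theorem for the higher
arithmetic $K$-groups of regular projective arithmetic varieties, with the
direct image that Takeda defined by means of higher analytic torsion forms.
To state it, we construct a Chern character isomorphism from the rational
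higher arithmetic $K$-groups onto motivic cohomology groups enriched with
differential forms. Over a field, we identify the latter with the higher
arithmetic Chow groups given by cycles and Green currents, compatibly with
direct images. The $R$-genus gives no contribution in positive degree. The
proof rests on a rigidity theorem for homotopies with values in the Deligne
complex.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to extend the two basic theorems on the arithmetic
$K_0$-group to \emph{higher arithmetic $K$-theory}. The first of them, due to
Gillet and Soul\'e \cite{GS2}, says that the arithmetic Chern character is an
isomorphism $\whK_0(X)_{\Q}\cong\bigoplus_p\whCH^p(X)_{\Q}$. The second is the
arithmetic Riemann-Roch theorem \cite{GS3,GRS}. For a flat projective morphism
$f:X\to Y$ of arithmetic varieties, smooth over the generic fiber, it reads
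\begin{equation}\label{classical}
\hch(f_*x)=f_*\big(\hTd(f)\cdot(1-a(R(Tf)))\cdot\hch(x)\big),
\qquad x\in\whK_0(X). \tag{*}
\end{equation}
The direct image on the left involves the analytic torsion forms of Bismut and
K\"ohler \cite{BK}, and $R$ is the Gillet-Soul\'e genus.

Both sides have higher analogues. Following a suggestion of Deligne and
Soul\'e, one defines groups $\whK_n(X)$ by means of the homotopy fiber of the
Beilinson regulator. Takeda \cite{Takeda} defined larger groups $\whK_n^T(X)$,
which fit in exact sequences
$$K_{n+1}(X)\to\bigoplus_p\mD^{2p-n-1}(X,p)/\im d\xrightarrow{a}
\whK_n^T(X)\xrightarrow{\zeta}K_n(X)\to0,$$
where $\mD^*(X,p)$ is the Deligne complex. He also defined direct images for
them, using R\"ossler's analytic torsion for cubes \cite{Roessler}. For
varieties over a field, higher arithmetic Chow groups of the first kind were
introduced by Goncharov \cite{Goncharov} and by Burgos and Feliu \cite{BF}, and
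groups of the second kind by Burgos and Goswami \cite{BG}. Goncharov posed the
problem of extending \eqref{classical} to his groups. Feliu \cite{Feliu} asked
how the higher arithmetic Chow groups are related to the higher arithmetic
$K$-groups, and constructed Adams operations as a step in this direction.

Several partial answers are known. Holmstrom and Scholbach \cite{HS} defined
Arakelov motivic cohomology and proved a Riemann-Roch theorem for it, in which
both direct images are motivic. For smooth schemes, Scholbach \cite{Scholbach}
identified their $K$-groups with $\whK_n(X)$ and obtained the decomposition of
$\whK_n(X)_{\Q}$ into Adams eigenspaces. This theory does not reach the groups
$\whK_n^T(X)$, and its direct image was compared with the analytic one only for
$n=0$ and for certain morphisms to the base. Over a field, Takeda
\cite{Takeda2} constructed a map from $\whK_n(X)_{\Q}$ to the groups of Burgos
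and Feliu, compatible with pull-backs and with the action of $\whK_0(X)$, but
left open whether it lifts the algebraic Chern character. Tang \cite{Tang}
proved a fixed point formula for higher equivariant arithmetic $K$-groups and
studied the transitivity of direct images by analytic means.

We prove the following for regular projective arithmetic varieties, for
instance over $\Z$ with arbitrary bad reduction, and for every $n\geq1$.
\begin{enumerate}[(1)]
\item There is a canonical isomorphism
$$\hch:\whK_n^T(X)_{\Q}\xrightarrow{\ \cong\ }\bigoplus_p\whCH^p_{\mM}(X,n),$$
compatible with pull-backs and with the action of $\whK_0(X)$ (Theorem
\ref{chern}). The groups on the right are built from motivic cohomology and
differential forms. Their direct images are defined without analytic torsion.
\item For $f$ as above, Takeda's direct image satisfies
$$\hch(f_*x)=f_*\big(\hTd(f)\cdot\hch(x)\big),\qquad x\in\whK_n^T(X)_{\Q}$$
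(Theorem \ref{RR}). In particular, the analytic and the motivic direct images
agree on $\whK_n(X)_{\Q}$.
\item Over a field, $\whCH^p_{\mM}(X,n)$ is the rational higher arithmetic Chow
group of cycles and Green currents, and its direct image is the push-forward of
cycles and currents (Theorem \ref{cycles}).
\end{enumerate}
Together these statements answer the questions of Feliu and Goncharov for
projective varieties. Over a Dedekind ring we use only the motivic description
of the target. Products of two classes of positive degree are not considered.

The proof differs from that of \eqref{classical}, and does not use Bismut's
immersion theorem. The defect of the formula in (2) comes from a morphism of
complexes $K(X\times T)\to\mD(Y\times T)[-1]$, natural in an auxiliary smooth
projective variety $T$ over the fraction field. We show that \emph{every} such
morphism kills the product of a class of $K_n(X)$ with the class of a point of
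a projective space. There are two geometric steps. A Noether normalization of
$X$ moves the higher class from $X$ to $T$, and products of nodal curves then
express it in terms of vector bundles on Grassmannians. What remains is a
product of two extension classes of real Hodge structures, which is zero.

Reducing natural transformations on $K$-theory to Grassmannians is Riou's
method \cite{Riou}, and it underlies the uniqueness results of
\cite{Scholbach}. It needs open varieties, on which torsion forms are not known
to have logarithmic growth. Our nodal curves are a projective substitute for
the iterated doubles of Levine \cite{Levine}, which are also used in
\cite{Takeda2}. Splitting a finite correspondence over a Galois cover is a
device of Suslin and Voevodsky \cite{SV}.

\vspace{0.3cm}
The first section reviews the higher arithmetic $K$-groups and their direct
images. In the second we define the groups $\whCH^p_{\mM}(X,n)$ and establish
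their functoriality. The third contains the rigidity theorem. The comparison
with cycles occupies the fourth section. In the last one, whose two theorems do
not depend on the fourth, we construct the Chern character and prove the
Riemann-Roch theorem.

\vspace{0.5cm}\textbf{Notation.}
We fix an arithmetic ring \cite{GS1} which is a field or a Dedekind domain. Its
spectrum is $S$ and its fraction field is $F$. An \emph{arithmetic variety} is
a regular scheme, flat and projective over $S$. We write $\Sm$ for the category
of smooth quasi-projective $F$-schemes and $\Pj$ for the full subcategory of
projective ones. Dimensions are taken on each connected component. From now on,
all $K$-theory, cycle groups and Chow groups, arithmetic or not, are tensored
with $\Q$, and we omit the subscript.

Complexes are homological, with $A[m]_n=A_{n-m}$, and $ZA_n$ is the group of
$n$-cycles. A \emph{presheaf} takes values in the derived $\infty$-category
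$D(\Q)$. Morphisms and homotopies are called \emph{natural} if they are
morphisms and homotopies in the $\infty$-category of presheaves. Strictly
functorial chain maps and chain homotopies are examples.

\section{Higher arithmetic K-theory}

Here we recall the homological description of Takeda's groups and the
definition of their direct images, and we isolate the properties of analytic
torsion that will be needed.

\subsection{Modified homology groups}
Let $B$ be a chain complex of $\Q$-vector spaces and let $\rho:A\to B$ be a
morphism in $D(\Q)$. Set
$$\whH_n(A,\rho)=H_n\big(A\times_BZB_n[n]\big),$$
where the fiber product is a homotopy fiber product. If $\rho$ is a chain map,
this is the modified homology group of \cite[\S3.1]{Feliu}. It consists of the
pairs $(x,b)\in ZA_n\oplus B_{n+1}$, modulo those of the form
$(dy,\rho(y)+dc)$. The formulas
$$a(b)=(0,-b),\qquad\zeta(x,b)=[x],\qquad\omega(x,b)=\rho(x)-db$$
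give an exact sequence
\begin{equation}\label{exact}
H_{n+1}(A)\xrightarrow{\rho}B_{n+1}/\im d\xrightarrow{a}\whH_n(A,\rho)
\xrightarrow{\zeta}H_n(A)\to0,
\end{equation}
and a map $\omega:\whH_n(A,\rho)\to ZB_n$ with kernel $H_n(\fib\rho)$.

A \emph{transformation} from $\rho:A\to B$ to $\rho':A'\to B'$ is a triple
$(u,v,\gamma)$, where $u:A\to A'$ is a morphism in $D(\Q)$, $v:B\to B'$ is a
chain map, and $\gamma$ is a homotopy between $\rho'u$ and $v\rho$. It induces
a map of homotopy fiber products, hence a map
$\whH_n(A,\rho)\to\whH_n(A',\rho')$. This construction respects composition.

\begin{lmm}\label{difference}
Let $(u,v,\gamma)$ and $(u',v,\gamma')$ be two transformations, and let
$\sigma$ be a homotopy between $u$ and $u'$. The loop formed by $\gamma$,
$\gamma'$ and $\rho'\sigma$ is a morphism $\delta:A\to B'[-1]$, and the two
induced maps differ by $\pm a\circ\delta\circ\zeta$.
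\end{lmm}
\begin{proof}
Represent the data by chain maps and chain homotopies, with
$d\gamma+\gamma d=\rho'u-v\rho$, similarly for $\gamma'$, and
$d\sigma+\sigma d=u-u'$. The first transformation sends $(x,b)$ to
$(ux,vb+\gamma x)$. So the difference is
$(d\sigma x,\gamma x-\gamma'x)$, which is equivalent to
$(0,(\gamma-\gamma'-\rho'\sigma)x)$.
\end{proof}

\subsection{Higher Bott-Chern forms}
For $U\in\Sm$, let $\mD(U,p)$ be the Deligne complex of differential forms on
$U(\C)$ with logarithmic singularities at infinity, invariant under
$\overline{F_\infty^*}$ \cite{Burgos}. We index it so that
$\mD_n(U,p)=\mD^{2p-n}(U,p)$, and we put $\mD(U)=\bigoplus_{p\in\Z}\mD(U,p)$.
The product is denoted by $\bullet$. If one factor lies in $Z\mD_0(U)$, it is
the wedge product. For an arithmetic variety $X$ we write $\mD(X)=\mD(X_F)$.

Let $C(X)$ be the rational chain complex of exact cubes of hermitian vector
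bundles on $X$, modulo degenerate cubes. We use big vector bundles
\cite[Appendix C]{FS}, so that base change is strictly functorial. By
McCarthy's theorem \cite{McCarthy}, $C(X)$ is equivalent to the rational
$K$-theory spectrum $K(X)$, naturally with respect to exact functors.

Burgos and Wang \cite{BW} attach to a hermitian $n$-cube $\overline{E}$ a
transgression bundle on $X\times(\P^1)^n$. Integrating its Chern character form
against Wang's logarithmic form $\w_n$ on $(\P^1)^n$, they obtain a chain map
$$\ch:C(X)\to\mD(X).$$
We absorb signs and powers of $2\pi i$ into $\w_n$ and into fiber integrals.
The map $\ch$ commutes with pull-backs, is invariant under isometries, and
satisfies $\ch(\overline{G}\otimes\overline{E})=
\ch(\overline{G})\wedge\ch(\overline{E})$ for a hermitian bundle
$\overline{G}$. By means of metrics smooth at infinity, it extends from $\Pj$
to a morphism of presheaves $K\to\mD$ on $\Sm$, which induces the Beilinson
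regulator (\cite{BW}; see also \cite[\S5.2]{Scholbach}).

By \cite[Theorem 3.1]{Feliu}, the rational groups of Takeda and of
Deligne-Soul\'e are, for $n\geq1$,
$$\whK_n^T(X)=\whH_n(C(X),\ch),\qquad\whK_n(X)=\ker\omega.$$
They are modules over $\whK_0(X)$. The element $[\overline{G}]+a(\eta)$ acts by
the transformation
\begin{equation}\label{module}
\big(\,\overline{G}\otimes-,\ \ (\ch(\overline{G})+d\eta)\wedge-,\ \
-\eta\bullet\ch\,\big).
\end{equation}

\subsection{Analytic torsion and direct images}\label{torsion}
Let $f:X\to Y$ be a flat morphism of arithmetic varieties such that $f_F$ is
smooth. Fix a conjugation invariant K\"ahler fibration structure on $f(\C)$,
for example the one given by a K\"ahler metric on $X(\C)$. It gives a metric on
the relative tangent bundle $Tf$.

For $T\in\Pj$ we keep the name $f$ for $X_F\times T\to Y_F\times T$, with the
induced K\"ahler fibration structure. Let $C^{\ac}(X_F\times T)$ be the complex
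of cubes of $f$-acyclic bundles. It is a subpresheaf of $C(X_F\times T)$, and
the inclusion is a quasi-isomorphism by Quillen's resolution theorem. The
direct image with its $L^2$-metric is a natural chain map
$f_*:C^{\ac}(X_F\times T)\to C(Y_F\times T)$. On differential forms put
$$v_T(\eta)=\int_f\Td(\overline{Tf})\wedge\eta.$$
The higher analytic torsion of \cite{Roessler,Takeda} consists of linear maps
$$\tau_T:C^{\ac}_n(X_F\times T)\to\mD_{n+1}(Y_F\times T),\qquad n\geq0,$$
with the following properties.
\begin{enumerate}[(T1)]
\item $d\tau_T+\tau_Td=\ch\circ f_*-v_T\circ\ch$.
\item $\tau_T$ commutes with pull-back along every morphism $T'\to T$.
\item $\tau_T(\overline{G}\otimes\overline{E})=
\ch(\overline{G})\wedge\tau_T(\overline{E})$ for every hermitian bundle
$\overline{G}$ on $T$.
\end{enumerate}
Property (T1) is the main theorem of \cite{Roessler}. The other two can be read
off from the definition, in which $\tau_T(\overline{E})$ is the sum of two
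integrals over products of projective lines, with fixed logarithmic kernels.
The first is linear in the Bismut-K\"ohler form of the transgression bundle of
$\overline{E}$. The second is linear in the Chern character form of a bundle
which interpolates between the $L^2$-metric on the direct image of the
transgression and the metric on the transgression of $f_*\overline{E}$. The
transgressions, the $L^2$-metrics and the superconnection of \cite{BK} are
compatible with base change, which gives (T2). Tensoring with $\overline{G}$
adds the curvature of $\overline{G}$ to all the curvatures involved. It
therefore multiplies both integrands by the closed form $\ch(\overline{G})$,
which gives (T3).

Nothing else about $\tau$ will be used. Our results hold for every family of
maps satisfying (T1)--(T3).

Let $P$ be $S$ or a projective space over $S$. \emph{Takeda's direct image}
$$f_*:\whK_n^T(X\times_SP)\to\whK_n^T(Y\times_SP)$$
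is the map induced by the transformation $(f_*,v_{P_F},\tau_{P_F})$, defined on
$C^{\ac}(X\times_SP)$. Flatness ensures that the direct image of an acyclic
bundle is a bundle. For a hermitian bundle $\overline{G}$ on $P$, let
$x\times\overline{G}$ be the product of the pull-backs of $x\in\whK_n^T(X)$ and
of $\overline{G}$.

\begin{lmm}\label{projection}
We have $f_*(x\times\overline{G})=f_*(x)\times\overline{G}$.
\end{lmm}
\begin{proof}
There is an isometry of exact functors
$f_*(\overline{E}\boxtimes\overline{G})\cong
f_*(\overline{E})\boxtimes\overline{G}$. The resulting chain homotopy consists
of cubes isometric to degenerate ones, so it is killed by $\ch$. The
components in $\mD$ of the two sides agree by (T2) and (T3).
\end{proof}

\section{Motivic cohomology and differential forms}

In this section we define the target of the Chern character. A map between
modified homology groups depends in general on a homotopy. We show that, in
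positive degree, all the homotopies of Hodge theoretic origin give the same map.

\subsection{Hodge complexes}
Let $\mH$ be the following stable presentably symmetric monoidal
$\infty$-category. An object is a complex $V$ of real vector spaces with an
involution $F_\infty$, together with an exhaustive decreasing filtration
$F^\bullet$, in the derived sense, on the complex $V_{\dR}$ of elements of
$V\otimes\C$ fixed by $F_\infty\otimes(\text{conjugation})$. If $V^+$ denotes
the invariants of $F_\infty$, the mapping complex from the unit is
\begin{equation}\label{mapH}
\map(\one,V)=\fib\big(V^+\oplus F^0\to V_{\dR}\big).
\end{equation}
We write $V\{p\}=V(p)[2p]$ for Tate twists and $H^i=H_{-i}$.

For $U\in\Sm$, the Dolbeault algebra $E(U)$ of forms with logarithmic
singularities at infinity is a commutative algebra in $\mH$. By
\cite[Theorem 2.6]{Burgos} there is an equivalence
$$\mD(U,p)\simeq\map(\one,E(U)\{p\}).$$
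It is natural for morphisms of Dolbeault complexes, that is, for chain maps
preserving the bigrading, the real structure and $F_\infty$.

We call $V$ \emph{pure} if it is a direct sum of dualizable objects whose
filtration is strict and makes $H^i$ a Hodge structure of weight $i$, for all
$i$. Direct sums of objects $E(X)\{p\}$ with $X\in\Pj$ are pure. The next lemma
is a form of the well known vanishing of $\mathrm{Ext}^2$ for Hodge structures.

\begin{lmm}\label{hodge}
Let $V$, $V'$ and $V''$ be pure.
\begin{enumerate}[(i)]
\item A morphism $V\to V'$ is determined up to homotopy by its effect on
cohomology.
\item If $m,n\geq1$, every composition $V\to V'[-m]\to V''[-m-n]$ is zero.
\end{enumerate}
\end{lmm}
\begin{proof}
We may assume that $V$ is dualizable and, after tensoring with its dual, that
$V=\one$. By \eqref{mapH} there is an exact sequence
$$H^{-m-1}(V')^+\oplus F^0H^{-m-1}(V'_{\dR})\to H^{-m-1}(V'_{\dR})
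\xrightarrow{\partial}\Hom(\one,V'[-m])\to H^{-m}(V').$$
A Hodge structure $H$ of weight $-1$ satisfies
$H_{\C}=F^0\oplus\overline{F^0}=H_{\R}+F^0$. So $\partial=0$ for $m=0$, which
proves (i).

A real filtered map from a Hodge structure to one of smaller weight is zero,
since it sends $H^{p,q}$ into $F^p\cap\overline{F^q}=0$. Hence both arrows in
(ii) vanish on cohomology. The first one is therefore of the form $\partial b$.
If $u$ is the second one, then $u\circ\partial b=\partial(ub)=0$.
\end{proof}

\subsection{The motivic regulator}
Let $\DM(S)$ be the $\infty$-category of Beilinson motives \cite{CD}. For a
regular scheme $\pi:X\to S$, let $h(X)=\pi_*\one_X$ and
$$\mM(X,p)=\map(\one,h(X)\{p\}),\qquad\mM(X)=\bigoplus_{p\in\Z}\mM(X,p).$$
We use the same notation over $F$. The Chern character is an isomorphism of
ring spectra $\KGL_{\Q}\cong\bigoplus_p\one\{p\}$ \cite{Riou}, \cite[\S14]{CD}.
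It gives a natural equivalence
$$\chM:K(X)\xrightarrow{\ \simeq\ }\mM(X),$$
under which $H_n\mM(X,p)$ is the weight $p$ part of $K_n(X)$. In particular
$H_0\mM(X,p)=CH^p(X)$.

A morphism $f:X\to Y$ of arithmetic varieties of relative dimension $e$ has a
virtual tangent bundle $Tf$ and a Gysin morphism $f_*:h(X)\to h(Y)\{-e\}$.
Gysin morphisms are compatible with composition and with smooth base change,
satisfy the projection formula, and induce the usual direct image on Chow
groups \cite{CD,Deglise}.

\begin{prp}[Motivic Riemann-Roch theorem]\label{motRR}
Let $U$ run over the schemes which are smooth over $S$ or over $F$. The two
morphisms of presheaves
$$\chM\circ Rf_*,\quad f_*\circ\Td(Tf)\circ\chM\ :\
K(X\times_SU)\to\mM(Y\times_SU)$$
are homotopic.
\end{prp}
\begin{proof}
The corresponding equality of morphisms in $\DM(Y)$ is \cite[Theorem 2.5]{HS}
(see also \cite{Riou,Deglise}), with the trace morphism $f_*\KGL_X\to\KGL_Y$ of
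\cite[\S13.7]{CD} in place of $Rf_*$. We can take its sections over $U$, using
continuity if $U$ is an $F$-scheme. So it is enough to identify the trace with
$Rf_*$.

The functor $Rf_*$ commutes with Tor-independent base change and is linear over
the perfect complexes on the target. Hence it too defines a morphism of
$\KGL_Y$-modules $f_*\KGL_X\to\KGL_Y$. Both morphisms are compatible with
composition, so we may assume that $f$ is a projection $\P^m_Y\to Y$ or a
closed immersion. In the first case $f_*\KGL_X$ is a free module, and both
morphisms induce the usual direct image on $K_0$. In the second case
$f_*\KGL_X=\KGL_Y\otimes f_*\one$. A module morphism is then determined by the
image of $1$ in the $K_0$-group of $Y$ with supports in $X$, and this image is
$[\mO_X]$ for both.
\end{proof}

\medskip
\textbf{The realization functor.}
The objects $E(U)$ are dualizable and satisfy the K\"unneth formula, homotopy
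invariance and Nisnevich excision. Indeed, these properties hold in Betti
cohomology, and morphisms of mixed Hodge structures are strict. Moreover,
$c_1(\mO(1))$ identifies the reduced part of $E(\P^1)$ with $\one\{-1\}$. By
the universal property of the motivic stable category \cite{Robalo}, the
functor $U\mapsto E(U)^\vee$ extends to a symmetric monoidal functor
$\mathrm{SH}(F)\to\mH$ preserving colimits. It factors through $\DM(F)$,
because $\mH$ is $\Q$-linear and the symmetry of $\one\{1\}\otimes\one\{1\}$ is
the identity \cite[\S16.2]{CD}. We denote by
$$\mathsf{R}:\DM(S)\to\DM(F)\to\mH$$
both this functor and its composition with the restriction to the generic
fiber. By construction $\mathsf{R}(h(U))\simeq E(U)$, naturally in $U\in\Sm$
and as commutative algebras.

The functor $\mathsf{R}$ respects products and first Chern classes, hence all
Chern classes. So it is the usual Betti realization on Chow motives, and
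$\mathsf{R}(f_*)$ induces the Gysin map of Betti cohomology. On mapping
complexes, $\mathsf{R}$ gives the \emph{motivic regulator}
$$r:\mM(X,p)\to\mD(X,p).$$
The following comparison is a variant of the one in \cite[\S5]{Scholbach}.

\begin{lmm}\label{regulators}
The morphisms of presheaves $r\circ\chM$ and $\ch:K\to\mD$ on $\Sm$ are
homotopic.
\end{lmm}
\begin{proof}
The presheaf $\mM(-,q)$ is zero for $q<0$, and is Voevodsky's complex
$\Q(q)[2q]$ for $q\geq0$. In characteristic zero and with rational
coefficients, the categories of effective \'etale motives with and without
transfers are equivalent \cite[Appendix B]{Ayoub}. Thus $\mM(-,q)$ is a direct
summand of the \'etale and $\A^1$-localization of the presheaf $\Q[\P^q]$
represented by $\P^q$. The presheaf $\mD$ is homotopy invariant and satisfies
\'etale descent. It follows that a morphism $K\to\mD$ is determined up to
homotopy by its effect on the groups $K_0(\P^q)$. These are generated by line
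bundles $L$, and both morphisms send $L$ to $\exp c_1(L)$.
\end{proof}

\subsection{Definition and functoriality}\label{functoriality}

\begin{dfn}
Let $X$ be an arithmetic variety and let $n\geq1$. The \emph{motivic higher
arithmetic Chow groups} of $X$ are
$$\whCH^p_{\mM}(X,n)=\whH_n(\mM(X,p),r).$$
\end{dfn}
The kernel of $\omega$ on this group is the homology of the fiber of the
motivic regulator, that is, Arakelov motivic cohomology in the sense of
\cite{HS}.

A \emph{compatible pair} $(u,v)$ from $X$ to $Y$ consists of a morphism
$u:h(X)\{p\}\to h(Y)\{q\}$ in $\DM(S)$ and a morphism of Dolbeault complexes
$v:E(X_F)\{p\}\to E(Y_F)\{q\}$ which agrees with $\mathsf{R}(u)$ on cohomology.
We also allow direct sums over $p$ and $q$.

\begin{prp}\label{pairs}
A compatible pair induces a homomorphism
$$\whCH^p_{\mM}(X,n)\to\whCH^q_{\mM}(Y,n),\qquad n\geq1,$$
which depends only on $v$ and on the homotopy class of $u$. This construction
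respects sums and compositions. On $\ker\omega$ it is the map induced by $u$ on
the fibers of $r$.
\end{prp}
\begin{proof}
By Lemma \ref{hodge}(i) there is a homotopy $\gamma$ in $\mH$ between
$\mathsf{R}(u)$ and $v$. It yields a transformation, hence a homomorphism. Two
choices of $\gamma$ differ by a morphism
$\ell:E(X_F)\{p\}\to E(Y_F)\{q\}[-1]$. By Lemma \ref{difference}, the two
images of $x$ differ by $\pm a(\ell\circ r(\zeta(x)))$. This is zero by Lemma
\ref{hodge}(ii), because $r(\zeta(x))$ is a morphism
$\one\to E(X_F)\{p\}[-n]$. The other statements follow, since the homotopies
$\gamma$ can be added, composed, and transported along homotopies of $u$.
\end{proof}

We obtain in this way three operations.
\begin{enumerate}[(i)]
\item Every morphism $f$ has a \emph{pull-back}, given by the pair $(f^*,f^*)$.
\item An element $y\in\whCH^q(X)$ \emph{acts} by the pair
$(\zeta(y)\cdot-,\ \omega(y)\wedge-)$.
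\item If $f_F$ is smooth, the pair $(f_*,\int_f)$ gives a \emph{direct image}
$$f_*:\whCH^p_{\mM}(X,n)\to\whCH^{p-e}_{\mM}(Y,n).$$
\end{enumerate}
By Proposition \ref{pairs}, an identity between these operations holds as soon
as it holds for motives and for forms. This applies to functoriality, to the
projection formula and to smooth base change.

\medskip
\textbf{Compatible pairs in families.}
Let $(u,v)$ be a composition of pairs of these three types. For $U\in\Sm$, let
$u_U=u\otimes h(U)$ on the generic fiber, and let
$v_U:E(X_F\times U)\{p\}\to E(Y_F\times U)\{q\}$ be given by the same formula
as $v$. If $U$ is not projective, we allow here only compactifications of the
form $X_F\times\overline{U}$ and $Y_F\times\overline{U}$, which changes the
complexes by natural quasi-isomorphisms. The K\"unneth quasi-isomorphism
$E(X_F)\otimes E(U)\to E(X_F\times U)$ intertwines $v\otimes1$ and $v_U$.
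Therefore a homotopy $\gamma$ between $\mathsf{R}(u)$ and $v$ gives homotopies
\begin{equation}\label{families}
\gamma_U:r\circ u_U\simeq v_U\circ r,\qquad\text{natural in }U\in\Sm.
\end{equation}

\section{Rigidity}

In this section all varieties are defined over $F$, and $n\geq1$. We study
natural morphisms from $K$-theory to $\mD[-1]$. By Lemma \ref{difference},
these measure the ambiguity in the choice of a natural homotopy. It is
essential for the application that they are only required to be defined on
projective varieties.

\subsection{Products of nodal curves}
Let $\square=\P^1\setminus\{1\}$, with faces $0$ and $\infty$. For a presheaf
$\mF$ on $\Sm$, let $\mF^\square(W)$ be the total complex of the cubical object
$\mF(W\times\square^\bullet)$ modulo its degenerate part. If $\mF$ is homotopy
invariant, the inclusion $\mF(W)\to\mF^\square(W)$ is an equivalence.

Let $N$ be the nodal cubic obtained from $\P^1$ by identifying $0$ with
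$\infty$. Let $V,W\in\Pj$ and let $\phi:W\times N^n\to V$ be a morphism. The
induced morphism $W\times\square^n\to V$ has the same restriction to opposite
faces, so it is an $n$-cycle of the complex
$\Q\Hom(W\times\square^\bullet,V)$. For homotopy invariant $\mF$, pull-back
along this cycle defines
$$\phi^\sharp:\mF(V)\to\mF^\square(W)[-n]\simeq\mF(W)[-n].$$

\begin{lmm}\label{kills}
The map $\phi^\sharp:H_1\mD(V)\to H_{n+1}\mD(W)$ is zero.
\end{lmm}
\begin{proof}
The construction applies to the homotopy invariant functor $E$ with values in
$\mH$. So $\phi^\sharp$ is induced by a morphism $E(V)\to E(W)[-n]$, and Lemma
\ref{hodge}(ii) applies.
\end{proof}

We next factor $\phi^\sharp$ through a complex which involves only projective
varieties. Let $Q$ be the cone of $[0]-[\infty]:\Q\to\Q[\P^1]$, and put
$$\mF^{(n)}(W)=\map(\Q[W]\otimes Q^{\otimes n},\mF).$$
Thus $\mF^{(1)}(W)$ is the fiber of $0^*-\infty^*:\mF(W\times\P^1)\to\mF(W)$,
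and $\mF^{(n)}$ is obtained by iteration. The morphism $\phi$ defines a chain
map $\Q[W]\otimes Q^{\otimes n}\to\Q[V]$. Together with the projection
$Q\to\Q[1]$, it gives maps
$$\mF(V)\xrightarrow{\ \phi^*\ }\mF^{(n)}(W)\xleftarrow{\ \kappa\ }\mF(W)[-n],$$
functorial in the presheaf $\mF$ on $\Pj$.

The inclusion $\square\subset\P^1$, corrected by the generator of $Q$ of degree
one, is a $1$-cycle of $Q^\square(\Spec F)$. Its $n$-th power is an $n$-cycle
of $(Q^{\otimes n})^\square(\Spec F)$. If $\mF$ is defined on $\Sm$ and
homotopy invariant, evaluation on this cycle gives
$\iota:\mF^{(n)}(W)\to\mF(W)[-n]$. The cycle is sent to the cycle $\phi$ by the
first chain map above, and to $\pm1$ by $Q^{\otimes n}\to\Q[n]$. After
adjusting the sign of $\kappa$, we have
\begin{equation}\label{iota}
\iota\circ\phi^*=\phi^\sharp,\qquad\iota\circ\kappa=\mathrm{id}.
\end{equation}

\begin{lmm}\label{nodal}
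Let $W\in\Pj$ and $x\in K_n(W)$. There are a product of Grassmannians $G$, a
morphism $\phi:W\times N^n\to G$ and a class $z\in K_0(G)$ such that
$\phi^*z=\kappa(x)$ in $H_0K^{(n)}(W)$. In particular $x=\phi^\sharp z$.
\end{lmm}
\begin{proof}
We use non-connective $K$-theory for singular schemes. Pull-back to the
normalization and to its faces gives morphisms $K(W\times N^n)\to K^{(n)}(W)$,
compatible with exterior products. Birelative $K$-groups vanish in degrees
$\leq0$ \cite[Chapters IX and XII]{Bass}. Applied to the conductor square of
the node, this shows that $K_{-1}(N)\to H_{-1}K^{(1)}(\Spec F)$ is an
isomorphism. Let $\nu\in K_{-1}(N)$ be the preimage of $\kappa(1)$. Then, for a
suitable sign,
$$y=\pm\,x\times\nu\times\dots\times\nu\in K_0(W\times N^n)$$
is sent to $\kappa(x)$.

Since $W\times N^n$ is projective, $y$ is a linear combination of classes of
vector bundles. Each of them can be written as $E(m)\otimes\mO(m)^{-1}$, with
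$E(m)$ and $\mO(m)$ generated by global sections. Hence $y$ is the pull-back of
a class on a product of Grassmannians. The last statement follows from
\eqref{iota}.
\end{proof}

For $B\in\Pj$, let $\Pj_B$ be the category whose objects are the $B$-schemes
$B\times T$ with $T\in\Pj$, and whose morphisms are all the $B$-morphisms.

\begin{prp}\label{rigid1}
Let $B,Y\in\Pj$, and let $\delta:K(W)\to\mD(Y\times W)[-1]$ be natural in
$W\in\Pj_B$. Then $\delta$ vanishes on $K_n(B)$ for every $n\geq1$.
\end{prp}
\begin{proof}
Let $x\in K_n(B)$. Take $\phi$ and $z$ as in Lemma \ref{nodal}, and regard them
as a $B$-morphism $B\times N^n\to B\times G$ and a class on $B\times G$. By
naturality,
$$\kappa(\delta x)=\delta(\kappa x)=\delta(\phi^*z)=\phi^*(\delta z).$$
The presheaf $\mD(Y\times-)$ is defined on $\Sm$ and homotopy invariant, so we
may apply $\iota$. We get $\delta x=(1_Y\times\phi)^\sharp(\delta z)$. As
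$\delta z\in H_1\mD(Y\times B\times G)$, this is zero by Lemma \ref{kills}.
\end{proof}

\subsection{Decomposable classes}
The analytic torsion is natural in the base but not in the total space, so
Proposition \ref{rigid1} does not apply to it directly. The next lemma lets us
move a higher class into the base.

We identify $K_*$ with $H_*\mM$ by means of $\chM$. A class of
$K_n(X\times T)$ is called \emph{decomposable} if it is a sum of products
$c\cdot p_T^*y$, with $c\in K_0(X\times T)$ and $y\in K_n(T)$. Let $\xi$ be the
hyperplane class of $\P^d$.

\begin{lmm}\label{splitting}
Let $X\in\Pj$ be connected of dimension $d$. There are a connected $T\in\Pj$
and a generically finite surjection $t:T\to\P^d$ with the following property.
For every $x\in K_n(X)$ there are $x_0,\dots,x_d\in K_n(X)$, with $x_d=x$, such
that
$$\sum_{i=0}^dx_i\times t^*\xi^i\in K_n(X\times T)$$
is decomposable.
\end{lmm}
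\begin{proof}
Choose a finite surjective morphism $g:X\to\P^d$, of degree $m$. It is flat.
Let $t:T\to\P^d$ be a resolution of the normalization of $\P^d$ in a Galois
closure of $F(X)/F(\P^d)$. The $m$ embeddings of $F(X)$ give morphisms
$\sigma_1,\dots,\sigma_m:T\to X$ over $\P^d$. Let $\Gamma_j\subset X\times T$
be their graphs.

The inverse image of the diagonal under $g\times t$ is $X\times_{\P^d}T$. It is
finite and flat over $T$, and its generic fiber consists of $m$ reduced
rational points. It is a local complete intersection of codimension $d$, with
cycle $\sum_j\Gamma_j$. Therefore
$$\sum_{i=0}^dg^*\xi^{d-i}\times t^*\xi^i=\sum_{j=1}^m[\Gamma_j]
\qquad\text{in }CH^d(X\times T).$$
Multiply by $p_X^*x$ and set $x_i=g^*\xi^{d-i}\cdot x$. The right hand side
becomes decomposable, because
$[\Gamma_j]\cdot p_X^*x=[\Gamma_j]\cdot p_T^*\sigma_j^*x$ by the projection
formula.
\end{proof}

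\begin{thm}[Rigidity]\label{rigid2}
Let $X,Y\in\Pj$, with $X$ connected of dimension $d$, and let
$$\delta_T:K(X\times T)\to\mD(Y\times T)[-1]$$
be natural in $T\in\Pj$. Then $\delta_{\P^d}(x\times\xi^d)=0$ for every
$x\in K_n(X)$ with $n\geq1$.
\end{thm}
\begin{proof}
Let $T\in\Pj$ and $c\in K_0(X\times T)$. The morphisms
$y\mapsto\delta_W(c\cdot p_W^*y)$ are natural in $W\in\Pj_T$. By Proposition
\ref{rigid1}, $\delta_T$ vanishes on decomposable classes.

Now take $t:T\to\P^d$ and the $x_i$ as in Lemma \ref{splitting}. Then
$$(1_Y\times t)^*\,\delta_{\P^d}\Big(\sum_ix_i\times\xi^i\Big)
=\delta_T\Big(\sum_ix_i\times t^*\xi^i\Big)=0.$$
The map $(1_Y\times t)^*$ is injective on Deligne cohomology, by the projection
formula. Hence $\sum_i\delta_{\P^d}(x_i\times\xi^i)=0$. Pull back this equality
along the endomorphism of $\P^d$ which raises the coordinates to the $k$-th
power. This gives $\sum_ik^i\delta_{\P^d}(x_i\times\xi^i)=0$ for all $k\geq1$.
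So each term vanishes, and $i=d$ is the case required.
\end{proof}

\section{Higher arithmetic Chow groups}

In this section $S=\Spec F$ and $n\geq1$. We identify $\whCH^p_{\mM}(X,n)$ with
a group of cycles and Green currents. The isomorphism itself follows from
results of Levine and of Burgos, Feliu and Takeda. The main point is its
compatibility with direct images.

\subsection{Cycles and Green currents}
Let $X\in\Pj$. Let $Z^p(X,*)$ be Bloch's cubical cycle complex, and let
$\mD'(X,p)$ be the Deligne complex of currents. In this section Deligne
complexes are canonically truncated to degrees $\geq0$. The inclusion
$\mD(X,p)\subset\mD'(X,p)$ is a quasi-isomorphism. With $\pi$ the projection
$X\times(\P^1)^m\to X$, the cubical Goncharov regulator \cite{Goncharov,BFT} is
the chain map
$$\mP:Z^p(X,m)\to\mD'_m(X,p),\qquad\mP(Z)=\pi_*(\delta_Z\wedge\w_m).$$

\begin{dfn}[cf.\ \cite{BG}]
The \emph{higher arithmetic Chow group} $\whCH^p(X,n)$ is the group of pairs
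$(Z,g)\in Z^p(X,n)\oplus\mD'_{n+1}(X,p)$ such that $dZ=0$ and the current
$$\omega(Z,g)=\mP(Z)+dg$$
is smooth, modulo the pairs $(dZ',-\mP(Z')+dg')$.
\end{dfn}

The kernel of $\omega$ is the cubical version of Goncharov's group. It is
isomorphic to the group of Burgos and Feliu \cite{BFT}. Two operations have
explicit formulas. A smooth morphism $f:X\to Y$ has the direct image
$$f_!(Z,g)=(f_*Z,f_*g).$$
If $B$ is a cycle on $T\in\Pj$ with Green current $g_B$, the exterior product
with $(B,g_B)$ is
\begin{equation}\label{exterior}
(Z,g)\times(B,g_B)=
\big(Z\times B,\ g\wedge\delta_B+g_B\bullet\omega(Z,g)\big).
\end{equation}
It is clear from the formulas that these two operations commute.

\medskip
\textbf{The cycle class.}
For a presheaf $\mF$ on $\Sm$, consider the sections of $\mF$ over
$X\times\square^m$ with supports in closed subsets which meet all faces in
codimension $\geq p$, truncated to degrees $\geq0$. Let $\mF^\square_{\mZ}(X)$
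be the total complex of this cubical object modulo its degenerate part. By
purity, for $\mF=\mM(-,p)$ and $\mF=\mD(-,p)$, these sections have homology
only in degree zero. In the first case it is the group of cycles. In the second
it is a real vector space, and we denote the resulting complex by
$\mathsf{H}^p(X,*)$. So $r$ induces a commutative diagram
$$\begin{CD}
Z^p(X,*) @<{\simeq}<< \mM^\square_{\mZ}(X,p) @>>> \mM^\square(X,p)
@<{\simeq}<< \mM(X,p)\\
@VVV @VVV @VVV @VV{r}V\\
\mathsf{H}^p(X,*) @<{\simeq}<< \mD^\square_{\mZ}(X,p) @>>> \mD^\square(X,p)
@<{\simeq}<< \mD(X,p).
\end{CD}$$
The left vertical arrow sends a cycle to its class with supports. This can be
checked at the generic points of the cycle, where it is a transverse
intersection of divisors. Hence the lower path is the regulator of \cite{BF}.
We use two results about this diagram.
\begin{enumerate}[(a)]
\item The top row is Levine's cycle class, and it is a quasi-isomorphism
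\cite[Theorem 3.1]{Levine}.
\item For a logarithmic form $\eta$ in cubical degree $m$, put
$I(\eta)=\pi_*[\eta\bullet\w_m]$. Then $I:\mD^\square(X,p)\to\mD'(X,p)$ is a
chain map extending the inclusion of $\mD(X,p)$. An element of
$\mD^\square_{\mZ}(X,p)$ is a pair $(\eta,g)$, where $g$ is a logarithmic form
outside the support. On the complex of triples $(Z,\eta,g)$ such that $Z$ and
$(\eta,g)$ have the same image in $\mathsf{H}^p(X,*)$, the integrals $I(g)$
converge and define a homotopy between $\mP(Z)$ and $I(\eta)$. This is the
comparison theorem of \cite{BFT}.
\end{enumerate}
The complex of triples in (b) is a model of $\mM^\square_{\mZ}(X,p)$ over
$\mD^\square_{\mZ}(X,p)$. So (a) and (b) give isomorphisms
\begin{equation}\label{cl}
\whCH^p(X,n)\cong
H_n\big(\mM^\square(X,p)\times_{\mD'(X,p)}Z\mD_n(X,p)[n]\big)
\cong\whCH^p_{\mM}(X,n),
\end{equation}
compatible with $a$, $\zeta$ and $\omega$. Pull-backs are defined in \cite{BF}
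by restricting the diagram to supports in good position for the given morphism.
The whole diagram is functorial for such supports, so \eqref{cl} commutes with
pull-backs. We identify the three groups from now on.

\subsection{Classes defined by nodal curves}
Let $\phi:X\times N^n\to V$ be a morphism with $V\in\Pj$. Let $z\in CH^p(V)$,
and let $\Omega\in Z\mD_0(V,p)$ represent its class. Choose a homotopy between
$r(z)$ and $\Omega$. Pull these data back along the $n$-cycle $\phi$ and apply
$I$. The current $I(\phi^*\Omega)$ is smooth, because $\phi^*\Omega$ is smooth
on $X\times(\P^1)^n$. We obtain an element
$$\langle\phi,z,\Omega\rangle\in\whCH^p(X,n)$$
of the middle group in \eqref{cl}, whose image under $\zeta$ is $\phi^\sharp z$.
Two choices of the homotopy differ by an element of $H_1\mD(V,p)$, so by Lemma
\ref{kills} they give the same result.

\begin{lmm}\label{bracket}
Let $(u,v)$ be a compatible pair from $X$ to $Y$ as in \eqref{families}, let
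$\phi:T\times N^n\to V$ be a morphism, and let $(z,\Omega)$ be given on
$X\times V$. The map induced by $(u_T,v_T)$ sends
$\langle1_X\times\phi,z,\Omega\rangle$ to
$\langle1_Y\times\phi,u_Vz,v_V\Omega\rangle$.
\end{lmm}
\begin{proof}
The homotopies $\gamma_U$ for $U=T\times\square^m$ extend $\gamma_T$, and $v$
commutes with $I$. So they compute the induced map on the middle group of
\eqref{cl}. By naturality they are compatible with $\gamma_V$ under pull-back
along the cycle $\phi$. Finally, $\gamma_V$ turns a homotopy between $r(z)$ and
$\Omega$ into one between $r(u_Vz)$ and $v_V\Omega$.
\end{proof}

To compute these classes we need a class of Green currents which is stable
under direct images. As in \cite{BGS}, we use wave front sets. If
$q:\widetilde V\to V$ is a morphism in $\Pj$, let $\Lambda_q$ be the set of
non-zero covectors at points $q(\tilde x)$ which vanish on the image of
$dq_{\tilde x}$. We call a current on $V(\C)$ \emph{tame} if its wave front set
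is contained in some $\Lambda_q$. Since $\widetilde V$ may be disconnected,
tame currents form a vector space. It is stable under direct images and
exterior products, and it contains the currents $\delta_Z$.

Every cycle $Z$ has a \emph{basic} Green form $g$ \cite{GS1,Burgos0}. On an
embedded resolution of the support, $g$ is locally of the form
$\sum\alpha_i\log|z_i|^2+\beta$, where the $z_i$ are equations of the
components of the boundary divisor, the $\alpha_i$ are smooth and killed by
$\partial$ and $\bar\partial$, and $\beta$ is smooth. Such a form is tame. If
$\Omega=dg+\delta_Z$, the pair $(\Omega,g)$ represents the class of $Z$ with
supports \cite{Burgos}.

Assume now that $V=V_0\times G$, where $G$ is a product of Grassmannians, and
that $\phi=(\phi_0,\phi_G)$, where $\phi_0$ factors through a smooth morphism
$X\to V_0$. Let $\mathbf{G}$ be the product of general linear groups acting on
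$G$, and put $\phi_s=(\phi_0,s\phi_G)$ for $s\in\mathbf{G}(F)$. For each face
$\Phi$ of $(\P^1)^n$, including $(\P^1)^n$ itself, the morphism
$\mathbf{G}\times X\times\Phi\to V$ is smooth. Given $q$, generic smoothness
shows that all the restrictions $\phi_s|_{X\times\Phi}$ are transverse to $q$
when $s$ lies in a dense open subset of $\mathbf{G}$. We then say that $s$ is
\emph{general}.

For general $s$ and a current $g$ with wave front set in $\Lambda_q$, the
pull-back $\phi_s^*g$ to $X\times(\P^1)^n$ is defined. Its wave front set
avoids the conormal bundles of the faces, whose union contains the wave front
set of $\w_n$. Hence
$$\Theta_s(g)=\pi_*(\phi_s^*g\bullet\w_n)$$
is defined \cite[Theorems 8.2.4 and 8.2.10]{Hormander}. The operator $\Theta_s$
is sequentially continuous on the currents with wave front set in $\Lambda_q$,
and smooth forms are sequentially dense among these
\cite[Theorem 8.2.3]{Hormander}. So the identities satisfied by
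$I\circ\phi_s^*$ on smooth forms extend to $\Theta_s$. In particular $\Theta_s$
commutes with $d$.

\begin{lmm}\label{formula}
Let $Z$ be a cycle on $V$ with a tame Green current $g$, and let
$\Omega=dg+\delta_Z$. For general $s$,
$$\langle\phi_s,Z,\Omega\rangle=\big(\phi_s^*Z,\Theta_s(g)\big).$$
\end{lmm}
\begin{proof}
Assume first that $g$ is basic. Include in $q$ resolutions of the components of
$Z$, the embedded resolution $V'\to V$ on which $g$ is defined, and all the
intersections of components of its boundary. Then $\phi_s^{-1}|Z|$ meets the
faces properly. The triple $(\phi_s^*Z,\phi_s^*\Omega,\phi_s^*g)$ is an
$n$-cycle of the complex in (b), which lifts the data defining
$\langle\phi_s,Z,\Omega\rangle$. By the definition of \eqref{cl}, this class is
$(\phi_s^*Z,I(\phi_s^*g))$.

By transversality, $(X\times(\P^1)^n)\times_VV'$ is smooth and birational to
$X\times(\P^1)^n$. On it, the local equations of the faces and the $z_i$ are
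part of a coordinate system. So the product of currents defining $\Theta_s(g)$
is computed there by products of locally integrable forms in separate
variables, and $\Theta_s(g)=I(\phi_s^*g)$.

In general, let $g_0$ be a basic Green form and let $g_1=g-g_0$. The current
$\partial\bar\partial g_1$ is smooth. Let $\mathcal{G}$ be the Green operator
of a K\"ahler metric on $V(\C)$. The Hodge decompositions for $\partial$ and
for $\bar\partial$ show that
$$g_1-\partial(\partial^*\mathcal{G}g_1)
-\bar\partial(\bar\partial^*\mathcal{G}\partial^*\mathcal{G}\partial g_1)$$
is smooth. Being pseudodifferential, $\mathcal{G}$ does not enlarge wave front
sets. Taking real and invariant parts, we can write $g=g_0+\eta+dg_2$ with
$\eta$ smooth and $g_2$ tame. Now $g_0+\eta$ is basic, and
$\Theta_s(dg_2)=d\Theta_s(g_2)$ is a boundary.
\end{proof}

\subsection{Direct images}

\begin{thm}\label{cycles}
Let $n\geq1$. The isomorphisms $\whCH^p(X,n)\cong\whCH^p_{\mM}(X,n)$, for
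$X\in\Pj$, commute with pull-backs, with exterior products by arithmetic
cycles, and with direct images by smooth morphisms.
\end{thm}
\begin{proof}
Pull-backs have already been treated.

\emph{Exterior products.} Let $(B,g_B)$ be an arithmetic cycle on $T$, and let
$\beta=dg_B+\delta_B$. Adding a boundary to $g_B$ does not change
\eqref{exterior}, so we may assume that $g_B$ is basic. On the image of $a$ the
two products agree, because
$$\eta\wedge\delta_B+g_B\bullet d\eta=\eta\wedge\beta-d(g_B\bullet\eta).$$
It is thus enough to compare them on one lift of each class of $CH^p(X,n)$.
Since $\mathbf{G}(F)$ acts trivially on $CH^*(G)$, Lemma \ref{nodal} provides a
lift of the form $\langle\phi_s,Z,\Omega\rangle$, with $V=G$ and $s$ general.
Let $g$ be a basic Green form for $Z$ with $\Omega=dg+\delta_Z$. By Lemma
\ref{bracket}, the motivic exterior product is
$\langle\phi_s\times1_T,Z\times B,\Omega\wedge\beta\rangle$. We compute it by
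Lemma \ref{formula}, using the tame Green current
$g\wedge\delta_B+\Omega\wedge g_B$ of $Z\times B$. The result is
$$\big(\phi_s^*Z\times B,\
\Theta_s(g)\wedge\delta_B+g_B\bullet\Theta_s(\Omega)\big),$$
which is \eqref{exterior} for the pair $(\phi_s^*Z,\Theta_s(g))$.

\emph{Direct images.} Let $f:X\to Y$ be smooth, with $X$ connected of dimension
$d$. For $T\in\Pj$, let $\epsilon_T=f_!-f_*$ on $\whCH^*(X\times T,n)$, and
write $\epsilon$ when $T=\Spec F$. This map vanishes on the image of $a$, so it
factors through $CH^*(X\times T,n)$.

We claim that $\epsilon_T$ kills every decomposable class $c\cdot p_T^*y$. By
Lemma \ref{nodal}, $y=\phi_G^\sharp z$ for some $\phi_G:T\times N^n\to G$. Let
$\phi=(p_T,\phi_G)$, with values in $T\times G$. Choose a cycle $Z$ on
$X\times T\times G$ in the class $c\times z$, a basic Green form $g$ for it,
and put $\Omega=dg+\delta_Z$. Then
$$\alpha=\langle1_X\times\phi_s,Z,\Omega\rangle$$
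is a lift of $c\cdot p_T^*y$. Take $s$ general both for $(Z,g)$ and for
$(f_*Z,f_*g)$. Then $f_*\phi_s^*Z=\phi_s^*f_*Z$ as cycles, by
\cite[Theorem 6.2]{Fulton}. Also $f_*\Theta_s(g)=\Theta_s(f_*g)$, since for
smooth forms this is Fubini's theorem. Applying Lemma \ref{formula} twice, and
then Lemma \ref{bracket}, we find
$$f_!\alpha=\big(\phi_s^*f_*Z,\Theta_s(f_*g)\big)
=\Big\langle1_Y\times\phi_s,\ f_*Z,\ \int_f\Omega\Big\rangle=f_*\alpha.$$
This proves the claim.

Let $x\in CH^*(X,n)$. Take $t:T\to\P^d$ and the $x_i$ as in Lemma
\ref{splitting}, and let $b_i\in\whCH^i(T)$ be a lift of $t^*\xi^i$. Both $f_!$
and $f_*$ commute with exterior products, by the first part of the proof. Hence
the claim gives
$$\sum_{i=0}^d\epsilon(x_i)\times b_i=0.$$
Apply the motivic direct image along $Y\times T\to Y$. By Proposition
\ref{pairs}, its composition with $-\times b_i$ is zero for $i<d$, and is
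multiplication by $\deg t$ for $i=d$. Therefore $\epsilon(x)=0$.
\end{proof}

The action of $\whCH^*(X)$ is the pull-back of the exterior product along the
diagonal, so it is preserved as well.

\section{The Riemann-Roch theorem}

We return to a general base $S$. Throughout the section $n\geq1$.

\subsection{The Chern character}
By Lemma \ref{regulators}, there is a natural homotopy $\chi$ between
$r\circ\chM$ and $\ch$ on $\Pj$. For an arithmetic variety $X$, both morphisms
factor through $K(X_F)$. So $(\chM,\mathrm{id},\chi)$ is a transformation from
$\ch:C(X)\to\mD(X)$ to $r:\mM(X)\to\mD(X)$.

\begin{dfn}
The \emph{higher arithmetic Chern character}
$$\hch:\whK_n^T(X)\to\bigoplus_p\whCH^p_{\mM}(X,n)$$
is the map induced by this transformation.
\end{dfn}

\begin{thm}[Chern character]\label{chern}
Let $X$ be an arithmetic variety and let $n\geq1$.
\begin{enumerate}[(i)]
\item The map $\hch$ is an isomorphism. It commutes with pull-backs, with $a$
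and with $\omega$, and $\zeta\circ\hch=\chM\circ\zeta$.
\item It does not depend on the natural homotopy $\chi$.
\item For $y\in\whK_0(X)$ and $x\in\whK_n^T(X)$, we have
$\hch(y\cdot x)=\hch(y)\cdot\hch(x)$, where $\hch(y)$ is the Chern character of
Gillet and Soul\'e.
\end{enumerate}
\end{thm}
\begin{proof}
The compatibilities in (i) hold by construction. Bijectivity follows from
\eqref{exact} and the five lemma.

Two choices of $\chi$ differ by a natural morphism $K\to\mD[-1]$ on $\Pj$. It
vanishes on $K_n(X_F)$ by Proposition \ref{rigid1}, so (ii) follows from Lemma
\ref{difference}.

For (iii), we may assume that $y=[\overline{G}]+a(\eta)$. Let
$\alpha=\ch(\overline{G})+d\eta$. Both sides are induced by transformations
whose component on forms is $\alpha\wedge-$. Their components
$K(X)\to\mM(X)$ are $\chM\circ(G\otimes-)$ and $\chM(G)\cdot\chM$. Since $\chM$
is a morphism of ring spectra, these are related by a homotopy coming from
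$\DM(X)$. In particular, this homotopy is compatible with one which is natural
on $\Pj_{X_F}$.

The homotopy in the first transformation is made of $\chi$ and of the one in
\eqref{module}, and both are natural on $\Pj_{X_F}$. The homotopy in the second
is made of $\chi$ and of a homotopy for the compatible pair
$(\chM(G)\cdot-,\alpha\wedge-)$, which we are free to choose. We take the one
obtained by multiplying with a homotopy between $r(\chM(G))$ and $\alpha$. It
is natural on $\Pj_{X_F}$, because $\mathsf{R}(h(W))\simeq E(W)$ as algebras.
Thus the morphism $\delta$ of Lemma \ref{difference} factors through the value
at $X_F$ of a natural morphism $K\to\mD[-1]$ on $\Pj_{X_F}$. We conclude by
Proposition \ref{rigid1}.
\end{proof}

\subsection{The main theorem}
Let $f:X\to Y$ be as in \S\ref{torsion}. Let $\hTd(f)\in\whCH^*(X)$ be its
arithmetic Todd class \cite{GS3}. Its underlying class is $\Td(Tf)$ and its
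form is $\Td(\overline{Tf})$.

\begin{thm}[Riemann-Roch]\label{RR}
Let $f:X\to Y$ be a flat morphism of arithmetic varieties, smooth over the
generic fiber and endowed with a K\"ahler fibration structure. For every
$n\geq1$, the diagram
$$\begin{CD}
\whK_n^T(X) @>{\hTd(f)\cdot\hch}>> \bigoplus_p\whCH^p_{\mM}(X,n)\\
@V{f_*}VV @VV{f_*}V\\
\whK_n^T(Y) @>{\hch}>> \bigoplus_p\whCH^p_{\mM}(Y,n)
\end{CD}$$
is commutative, where the left vertical arrow is Takeda's direct image.
\end{thm}
\begin{proof}
We may assume that $X$ is connected. Let $d=\dim X_F$. For $P=S$ or
$P=\P^d_S$, and $x\in\whK_n^T(X\times_SP)$, put
$$\epsilon_P(x)=\hch(f_*x)-f_*\big(\hTd(f)\cdot\hch(x)\big).$$
We have to show that $\epsilon_S=0$.

\emph{Step 1: the defect comes from a natural morphism.} Consider the
compatible pair
$$u=f_*\circ\Td(Tf),\qquad v=\int_f\Td(\overline{Tf})\wedge-.$$
For $T\in\Pj$ we have a closed chain of homotopies between morphisms from
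$C^{\ac}(X_F\times T)\simeq K(X_F\times T)$ to $\mD(Y_F\times T)$:
\begin{align*}
r\circ\chM\circ f_*
&\simeq\ch\circ f_* &&\text{by }\chi,\\
&\simeq v_T\circ\ch &&\text{by }\tau_T,\\
&\simeq v_T\circ r\circ\chM &&\text{by }\chi,\\
&\simeq r\circ u_T\circ\chM &&\text{by \eqref{families}},\\
&\simeq r\circ\chM\circ f_* &&\text{by Proposition \ref{motRR}}.
\end{align*}
Each of them is natural in $T$. For the second one this is (T1) and (T2). So
the chain defines a morphism
$$\delta_T:K(X_F\times T)\to\mD(Y_F\times T)[-1],$$
natural in $T\in\Pj$.

Take $T=P_F$. The first term of $\epsilon_P$ is induced by the transformation
formed by $\chM\circ f_*$, by $v_T$ and by the first two homotopies. By
Proposition \ref{pairs}, the second term is induced by the transformation
formed by $(u\otimes h(P))\circ\chM$, by $v_T$ and by the next two homotopies.
Since $P$ is smooth over $S$, the last homotopy comes from a homotopy between
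these two morphisms $K(X\times_SP)\to\mM(Y\times_SP)$. Lemma \ref{difference}
therefore gives
\begin{equation}\label{defect}
\epsilon_P(x)=\pm a\big(\delta_{P_F}(\zeta(x)_F)\big),
\end{equation}
where the subscript $F$ denotes restriction to the generic fiber.

\emph{Step 2: product with a point.} Let $P=\P^d_S$ and
$$b=\big(1-[\overline{\mO(-1)}]\big)^d\in\whK_0(P),$$
with the Fubini-Study metric. The Chern character of its underlying class is
$\xi^d$. Let $x\in\whK_n^T(X)$. By \eqref{defect} and Theorem \ref{rigid2},
$$\epsilon_P(x\times b)=0.$$
On the other hand, each of the maps occurring in $\epsilon$ is compatible with
the exterior product by $b$. This is Lemma \ref{projection} for Takeda's direct
image, Theorem \ref{chern} for $\hch$, and Proposition \ref{pairs} for
$f_*(\hTd(f)\cdot-)$. Hence
$$\epsilon_S(x)\times\hch(b)=\epsilon_P(x\times b)=0.$$
Apply the motivic direct image along $Y\times_SP\to Y$. The direct image of
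$\xi^d$ is $1$, and the integral of the form of $\hch(b)$ over $\P^d(\C)$ is
$1$. By Proposition \ref{pairs}, the left hand side is sent to
$\epsilon_S(x)$. Therefore $\epsilon_S(x)=0$.
\end{proof}

\begin{rem}
The element $a(R(Tf))\in\whCH^*(X)$ has zero underlying class and zero form. So
it acts trivially on $\whCH^*_{\mM}(X,n)$ for $n\geq1$, and formula
\eqref{classical} is valid as written in every degree. The restriction to
$n\geq1$ in our proof comes from Lemma \ref{hodge}(ii). In degree zero the
direct image does depend on the choice of a theory of torsion forms.
\end{rem}

\subsection{Consequences}
Theorems \ref{cycles}, \ref{chern} and \ref{RR} together give the form of the
result asked for in \cite{Feliu} and \cite{Goncharov}.

\begin{crl}
Let $X$ be a smooth projective variety over an arithmetic field and let
$n\geq1$. There is a canonical isomorphism
$$\hch:\whK_n^T(X)\xrightarrow{\ \cong\ }\bigoplus_p\whCH^p(X,n),$$
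which lifts the algebraic Chern character. It maps $\whK_n(X)$ onto the sum of
the rational higher arithmetic Chow groups of Goncharov and Burgos-Feliu. For a
smooth morphism $f:X\to Y$ with a K\"ahler fibration structure,
$$\hch(f_*x)=f_!\big(\hTd(f)\cdot\hch(x)\big),$$
where $f_!$ is the push-forward of cycles and Green currents. \qed
\end{crl}

\begin{crl}
On the groups $\whK_n(X)$, $n\geq1$, Takeda's direct image agrees with the map
induced by the motivic trace $f_*\KGL_X\to\KGL_Y$ on the fibers of the
regulator. In particular, it is independent of the K\"ahler structure, and it
extends to a covariant functor for all morphisms of arithmetic varieties.
\end{crl}
\begin{proof}
By Theorem \ref{RR} and the last statement of Proposition \ref{pairs}, it
corresponds under $\hch$ to the map induced by $f_*\circ\Td(Tf)$. This morphism
of motives corresponds to the trace under $\chM$, as recalled in the proof of
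Proposition \ref{motRR}. The trace is defined for every morphism and is
compatible with composition.
\end{proof}

\medskip
\textbf{Adams operations.}
For $k\geq1$, let $\Psi^k$ be the operator on $\whK_n^T(X)$ which corresponds
under $\hch$ to multiplication by $k^p$ on $\whCH^p_{\mM}(X,n)$. Like the
operations of \cite{Feliu}, it lifts the $k$-th Adams operation of $K_n(X)$ and
acts by $k^p$ on forms of twist $p$. By Theorem \ref{chern}, we have
$\Psi^k\Psi^l=\Psi^{kl}$, and $\whK_n^T(X)$ is the direct sum of the common
eigenspaces. The next result extends R\"ossler's Adams-Riemann-Roch theorem
\cite{Roessler2} to positive degrees, with rational coefficients.

\begin{crl}[Adams-Riemann-Roch]
Let $f$ be as in Theorem \ref{RR}. Let $\theta\in\whK_0(X)$ be any element
whose underlying class and form are those of the inverse of the $k$-th Bott
class of $\overline{Tf}{}^\vee$. Then
$$\Psi^k(f_*x)=f_*\big(\theta\cdot\Psi^k(x)\big),\qquad
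x\in\whK_n^T(X),\ n\geq1.$$
\end{crl}
\begin{proof}
Let $\psi^k$ be multiplication by $k^p$ in weight $p$, and let $e$ be the
relative dimension of $f$. The Bott class of the dual of a line bundle with
first Chern class $c$ has Chern character
$(1-\exp(-kc))/(1-\exp(-c))$. It follows that $\hTd(f)\cdot\hch(\theta)$ and
$k^{-e}\psi^k\hTd(f)$ have the same underlying class and the same form. So they
act in the same way. Since $\psi^kf_*=k^{-e}f_*\psi^k$, Theorem \ref{RR} gives
$$\hch(\Psi^kf_*x)=f_*\big(k^{-e}\psi^k\hTd(f)\cdot\hch(\Psi^kx)\big)
=f_*\big(\hTd(f)\cdot\hch(\theta\cdot\Psi^kx)\big).$$
By the same theorem, the last term is $\hch(f_*(\theta\cdot\Psi^kx))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayoub} J.~Ayoub, \emph{L'alg\`ebre de Hopf et les groupes de Galois
motiviques d'un corps de caract\'eristique nulle, I}, J. Reine Angew. Math.
\textbf{693} (2014), 1--149.

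\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{BGS} J.-M. Bismut, H.~Gillet and C.~Soul\'e, \emph{Bott-Chern currents
and complex immersions}, Duke Math. J. \textbf{60} (1990), 255--284.

\bibitem{BK} J.-M. Bismut and K.~K\"ohler, \emph{Higher analytic torsion forms
for direct images and anomaly formulas}, J. Algebraic Geom. \textbf{1} (1992),
647--684.

\bibitem{Burgos0} J.~I. Burgos Gil, \emph{Green forms and their product}, Duke
Math. J. \textbf{75} (1994), 529--574.

\bibitem{Burgos} J.~I. Burgos Gil, \emph{Arithmetic Chow rings and
Deligne-Beilinson cohomology}, J. Algebraic Geom. \textbf{6} (1997), 335--377.

\bibitem{BF} J.~I. Burgos Gil and E.~Feliu, \emph{Higher arithmetic Chow
groups}, Comment. Math. Helv. \textbf{87} (2012), 521--587.

\bibitem{BFT} J.~I. Burgos Gil, E.~Feliu and Y.~Takeda, \emph{On Goncharov's
regulator and higher arithmetic Chow groups}, Int. Math. Res. Not. (2011),
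40--73.

\bibitem{BG} J.~I. Burgos Gil and S.~Goswami, \emph{Higher arithmetic
intersection theory}, Adv. Math. \textbf{346} (2019), 569--664.

\bibitem{BW} J.~I. Burgos Gil and S.~Wang, \emph{Higher Bott-Chern forms and
Beilinson's regulator}, Invent. Math. \textbf{132} (1998), 261--305.

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of
mixed motives}, Springer, 2019.

\bibitem{Deglise} F.~D\'eglise, \emph{Bivariant theories in motivic stable
homotopy}, Doc. Math. \textbf{23} (2018), 997--1076.

\bibitem{Feliu} E.~Feliu, \emph{Adams operations on higher arithmetic
$K$-theory}, Publ. Res. Inst. Math. Sci. \textbf{46} (2010), 115--169.
Numbering as in the arXiv version of June 2009.

\bibitem{FS} E.~M. Friedlander and A.~Suslin, \emph{The spectral sequence
relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm.
Sup. \textbf{35} (2002), 773--875.

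\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second ed., Springer,
1998.

\bibitem{GRS} H.~Gillet, D.~R\"ossler and C.~Soul\'e, \emph{An arithmetic
Riemann-Roch theorem in higher degrees}, Ann. Inst. Fourier \textbf{58} (2008),
2169--2189.

\bibitem{GS1} H.~Gillet and C.~Soul\'e, \emph{Arithmetic intersection theory},
Publ. Math. IH\'ES \textbf{72} (1990), 93--174.

\bibitem{GS2} H.~Gillet and C.~Soul\'e, \emph{Characteristic classes for
algebraic vector bundles with Hermitian metric, I, II}, Ann. of Math.
\textbf{131} (1990), 163--238.

\bibitem{GS3} H.~Gillet and C.~Soul\'e, \emph{An arithmetic Riemann-Roch
theorem}, Invent. Math. \textbf{110} (1992), 473--543.

\bibitem{Goncharov} A.~B. Goncharov, \emph{Polylogarithms, regulators, and
Arakelov motivic complexes}, J. Amer. Math. Soc. \textbf{18} (2005), 1--60.

\bibitem{HS} A.~Holmstrom and J.~Scholbach, \emph{Arakelov motivic cohomology
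I}, J. Algebraic Geom. \textbf{24} (2015), 719--754.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial
differential operators I}, second ed., Springer, 1990.

\bibitem{Levine} M.~Levine, \emph{Bloch's higher Chow groups revisited},
Ast\'erisque \textbf{226} (1994), 235--320.

\bibitem{McCarthy} R.~McCarthy, \emph{A chain complex for the spectrum homology
of the algebraic $K$-theory of an exact category}, Fields Inst. Commun.
\textbf{16} (1997), 199--220.

\bibitem{Riou} J.~Riou, \emph{Algebraic $K$-theory, $\A^1$-homotopy and
Riemann-Roch theorems}, J. Topol. \textbf{3} (2010), 229--264.

\bibitem{Robalo} M.~Robalo, \emph{$K$-theory and the bridge from motives to
noncommutative motives}, Adv. Math. \textbf{269} (2015), 399--550.

\bibitem{Roessler2} D.~R\"ossler, \emph{An Adams-Riemann-Roch theorem in
Arakelov geometry}, Duke Math. J. \textbf{96} (1999), 61--126.

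\bibitem{Roessler} D.~R\"ossler, \emph{Analytic torsion for cubes of vector
bundles and Gillet's Riemann-Roch theorem}, J. Algebraic Geom. \textbf{8}
(1999), 497--518.

\bibitem{Scholbach} J.~Scholbach, \emph{Arakelov motivic cohomology II}, J.
Algebraic Geom. \textbf{24} (2015), 755--786.

\bibitem{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract
algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem{Takeda} Y.~Takeda, \emph{Higher arithmetic $K$-theory}, Publ. Res.
Inst. Math. Sci. \textbf{41} (2005), 599--681.

\bibitem{Takeda2} Y.~Takeda, \emph{Higher arithmetic Chern character},
arXiv:1206.2100.

\bibitem{Tang} S.~Tang, \emph{An arithmetic Lefschetz-Riemann-Roch theorem},
with an appendix by X.~Ma, arXiv:1503.07751.

\end{thebibliography}

\end{document}
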